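\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{known}[lemma]{Theorem}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{The Dynamical Phase Transition for Mean Field Wave Equations of $O(N)$ Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the quantum $O(N)$ model at $N=\infty$ after a quench of arbitrary size. For a positive ultraviolet cutoff and any nondegenerate translation invariant state of finite energy, we prove that the effective mass converges, and we compute the limiting state. In particular, the ansatz of Sotiriadis and Cardy is exact. At and below the dynamical critical point, in every dimension $d>2$, we prove the $t^{-2}$ law for the mass and the aging form of the correlations predicted by Maraga, Chiocchetta, Mitra, and Gambassi. For ordered initial states we find the limit of the order parameter, which has the critical exponent $1/4$ observed by Sciolla and Biroli. With a sharp cutoff, the mass instead approaches an elliptic function. The proofs treat the mass as the potential of a Schr\"odinger operator in the time variable. Conservation laws give its Weyl function, and we recover pointwise asymptotics of the potential by differentiating the Christoffel function under dilations.
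\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the mean field wave equation
\begin{equation}\label{eq:field}
\ddot\phi-\Delta\phi+M(t)\phi=0\quad\text{in }\R_t\times\R^d,\qquad M(t)=r+\frac u6\langle\phi(t)^2\rangle,
\end{equation}
where $u>0$ and $r\in\R$. Here $\phi$ is a translation invariant random or quantum field, and the bracket is its second moment at a point, computed with an ultraviolet cutoff $h(k)\geq0$. The function $M$ is called the \emph{effective mass}. Equation \eqref{eq:field} is the $N=\infty$ limit of the $N$-component $\phi^4$ theory, and we take it as the definition of the model.

The moments of order at most two satisfy a closed system. Let $c(x,t)$ and $s(x,t)$ solve
\begin{equation}\label{eq:mode}
\ddot y+(x+M(t))y=0,\qquad\text{with }\quad U(x,t):=\begin{pmatrix}c&s\\ \dot c&\dot s\end{pmatrix}=\mathrm{Id}\ \text{ at }t=0.
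\end{equation}
The mean $\bar\phi(t)$, or \emph{order parameter}, solves \eqref{eq:mode} with $x=0$. The symmetrized covariance matrix $\mathsf G_t(k)$ of $(\phi,\dot\phi)$ at wave number $k$ is $U\mathsf G_0(k)U^T$ with $x=|k|^2$. Push forward $\frac u{12}\mathsf G_t(k)h(k)(2\pi)^{-d}dk$ under $k\mapsto|k|^2$, and add the atom $\frac u{12}(\bar\phi,\dot{\bar\phi})^T(\bar\phi,\dot{\bar\phi})\delta_0$. This produces a positive semidefinite matrix of measures on $[0,\infty)$ which solves
\begin{equation}\label{eq:main}
\Sigma_t=\begin{pmatrix}P_t&D_t\\D_t&K_t\end{pmatrix}=U(x,t)\Sigma_0U(x,t)^T,\qquad M(t)=r+2n(t),\qquad n(t)=\int dP_t.
\end{equation}
We work with \eqref{eq:main}, and always assume that $\Sigma_0$ has \emph{finite energy}:
$$\int(1+x)\,dP_0+\int dK_0<\infty.$$
We call $\Sigma_0$ \emph{nondegenerate} if its Lebesgue density is positive definite almost everywhere on $(0,\infty)$. For a quantum state and $h>0$ this follows from the uncertainty principle. The basic example is the \emph{quench} from the ground state of mass $\Omega>0$, where $\bar\phi=0$ and
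\begin{equation}\label{eq:ground}
\mathsf G_0(k)=\operatorname{diag}\Big(\frac1{2\omega_k},\frac{\omega_k}2\Big),\qquad\omega_k=\sqrt{|k|^2+\Omega^2}.
\end{equation}

There is no dissipation in \eqref{eq:main}, so relaxation can only come from dephasing of the modes. Nevertheless, $M(t)$ is expected to converge, to a positive limit when $r$ exceeds a critical value $r_c$ and to zero otherwise. In the second case the correlations are expected to \emph{age}, that is, to become self-similar in $(|k|t,|k|t')$ with nontrivial exponents. Our goal is to prove these statements, with no smallness assumption on the coupling or the data.

\subsection{Related Work}

The system \eqref{eq:main} was studied in the 1990s as a model of phase transitions in the early universe \cite{CHKM,BdVHS}. It has since become a standard example of a dynamical phase transition in an isolated quantum system.

Sotiriadis and Cardy \cite{SC} proposed an ansatz for $\lim M(t)$, in which the interacting evolution is replaced by a free quench to the unknown final mass. Chandran, Nanduri, Gubser, and Sondhi \cite{CNGS} observed numerically that $M(t)$ tends to a nonnegative constant, and asked whether further conserved quantities describe the final state. Smacchia, Knap, Demler, and Silva \cite{SKDS} used the ansatz to locate $r_c$. For ordered initial states in $d=3$, Sciolla and Biroli \cite{SB} found numerically that the limiting order parameter vanishes like $(r_c-r)^{1/4}$.

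The most detailed predictions are those of Maraga, Chiocchetta, Mitra, and Gambassi \cite{MCMG}. They assumed that $M(t)\sim a/t^2$ for $r\le r_c$, derived a discrete family of self-consistent values of $a$, and selected among these by physical arguments and simulations. They also pointed out that the ansatz predicts $r_c$ accurately, although the approximation behind it is questionable at the critical point.

With finitely many modes, \eqref{eq:main} is the integrable system of Garnier \cite{Garnier}; see also \cite{CHW}. The relation of such systems to finite gap Schr\"odinger potentials is classical \cite{Moser}. The work closest to ours is that of Giachetti, Solfanelli, and Defenu \cite{GSD}, who recently brought integrability to bear on the quench. A finite dimensional form of the conserved function $Q$ below appears there. Using ensemble and action-angle arguments, they identify its negative zero with the stationary mass, and they predict persistent oscillations when the frequencies are bounded. They regard the exponent $1/4$ as a crossover, on the basis of quenches from disordered states on finite lattices. Our Theorem \ref{thm:order} concerns ordered states in infinite volume.

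To our knowledge, neither the convergence of $M(t)$ nor any of the scaling laws has been proved before. We rely on the Denisov--Rakhmanov theorem \cite{Denisov} and on Remling's theorem \cite{Remling07} for convergence, but these give no rate. A power law for a spectral measure is known to govern averaged quantities, such as the mass of a string \cite{Kasahara} or the Christoffel--Darboux kernel \cite{Lubinsky,ELW}. We need the asymptotics of the potential itself, which lies three derivatives above the Christoffel function. They are supplied by Proposition \ref{prop:tail}.

\subsection{Results and Heuristics}

For $z\in\mathbb C\setminus[0,\infty)$ put
\begin{equation}\label{eq:RSW}
R=1+\int\frac{dP_0}{x-z},\qquad S=\int\frac{dD_0}{x-z},\qquad W=z+r+n(0)+\int\frac{dK_0}{x-z},
\end{equation}
and let $Q=RW-S^2$. We will see that $Q/R$ is strictly increasing on $(-\infty,0)$ and tends to $-\infty$ at $-\infty$. Define
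$$r_c=r-\lim_{z\uparrow0}\frac{Q(z)}{R(z)}\in[-\infty,\infty),$$
which does not depend on $r$. If $r>r_c$, let $r^*>0$ be the unique number with $Q(-r^*)=0$. If $r\le r_c$, let $r^*=0$.

\begin{theorem}\label{thm:relax}
Let $\Sigma_0$ be nondegenerate. Then the solution of \eqref{eq:main} is global and
$$\lim_{t\to\infty}M(t)=r^*.$$
Moreover, $P_t$ converges weakly to the measure $P_\infty$ determined by
\begin{equation}\label{eq:limit}
1+\int\frac{dP_\infty}{x-z}=\sqrt{\frac{Q(z)}{z+r^*}},\qquad z<-r^*,
\end{equation}
while $D_t\to0$ and $K_t\to(x+r^*)P_\infty$ vaguely.
\end{theorem}

For the quench \eqref{eq:ground}, the equation $Q(-r^*)=0$ reads
$$r^*=r+\frac u{24}\int\frac{2|k|^2+\Omega^2+r^*}{(|k|^2+r^*)\sqrt{|k|^2+\Omega^2}}\,h(k)\frac{dk}{(2\pi)^d}.$$
This is the ansatz of \cite{SC,SKDS}. For a Gaussian cutoff, say, $r_c$ is finite exactly when $d>2$.

The scaling laws depend on the behavior of the data near $k=0$. Let $\theta=x\partial_x$. For $p>-1$, let $\cS^p$ be the set of positive smooth functions $g$ on $(0,\infty)$ such that $x^{-p}g(x)$ has a positive limit at $0$ and
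$$|\theta^jg(x)|\le C_{j,l}\,x^p(1+x)^{-l}\qquad\text{for all }j,l\ge0.$$

\begin{definition}\label{def:states}
Suppose that $\dot{\bar\phi}(0)=0$ and $\mathsf G_0(k)=\operatorname{diag}(A(|k|^2),B(|k|^2))$, so that $D_0=0$. Write $P_0'$ and $K_0'$ for the densities of $P_0$ and $K_0$. The state is \emph{disordered} if $\bar\phi(0)=0$, the functions $A,B$ are continuous and positive at $0$, and $P_0',K_0'\in\cS^{d/2-1}$. It is \emph{ordered} if $\bar\phi(0)=\phi_0\ne0$, $P_0'\in\cS^p$, and $K_0'\in\cS^q$ for some $p>-1$ and $q>0$.
\end{definition}

For a Gaussian or exponential cutoff, the state \eqref{eq:ground} and its thermal analogues are disordered. The symmetry broken ground states, which have $\Omega=0$ and $\phi_0\neq0$, are ordered when $d>1$. Nothing below requires $d$ to be an integer.

The two-time correlation function of a disordered state is
$$G(|k|,t,t')=A(x)c(x,t)c(x,t')+B(x)s(x,t)s(x,t'),\qquad x=|k|^2.$$

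\begin{theorem}\label{thm:aging}
Consider a disordered state with $d>2$ and $r\le r_c$. Put
$$\nu=\frac{d-2}2\quad\text{if }r<r_c,\qquad\qquad\nu=\min\Big(\frac{d-2}4,\frac12\Big)\quad\text{if }r=r_c.$$
Then
$$\lim_{t\to\infty}t^2M(t)=\frac14-\nu^2.$$
Furthermore, there is a constant $Z>0$ such that for all $\kappa,\sigma,\sigma'>0$,
$$\lim_{T\to\infty}\frac{\ell(T)}{T^{1+2\nu}}\,G\Big(\frac\kappa T,T\sigma,T\sigma'\Big)=Z\kappa^{-2\nu}\sqrt{\sigma\sigma'}\,J_\nu(\kappa\sigma)J_\nu(\kappa\sigma').$$
Here $\ell(T)=\sqrt{\log T}$ if $d=4$ and $r=r_c$, and $\ell(T)=1$ otherwise.
\end{theorem}

Thus $a=(3-d)(d-1)/4$ below the critical point, and $a=\frac d4(1-\frac d4)$ at the critical point when $d\le4$. These are the values predicted in \cite{MCMG}. The theorem also identifies the logarithmic correction in the upper critical dimension.

\begin{theorem}\label{thm:order}
For an ordered state and every $r\in\R$,
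$$\lim_{t\to\infty}\bar\phi(t)=\operatorname{sgn}(\phi_0)\Big(\frac{12\,\phi_0^2}u\max(r_c-r,0)\Big)^{1/4}.$$
\end{theorem}

Finally, the positivity of the cutoff cannot be dropped from Theorem \ref{thm:relax}.

\begin{theorem}\label{thm:sharp}
Suppose that $D_0=0$ and that $P_0,K_0$ are supported in $[0,\Lambda^2]$. Suppose also that their densities are positive almost everywhere on this interval and bounded away from zero near $\Lambda^2$. Then $R$ and $W$ each have exactly one zero in $(\Lambda^2,\infty)$. Call these $E_1\le E_2$. For all but one value of $r$ we have $E_1<E_2$. In that case every locally uniform limit of $M(t_j+\cdot)$, $t_j\to\infty$, has the form $r^*+2\mu-E_1-E_2$, where $\mu$ is a nonconstant periodic solution of
$$\dot\mu^2=4(\mu+r^*)(\mu-E_1)(E_2-\mu).$$
In particular, the upper and lower limits of $M(t)$ are $r^*\pm(E_2-E_1)$.
\end{theorem}

We do not address the derivation of \eqref{eq:field} from finite $N$, or the rate of convergence when $r>r_c$.

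Let us explain where these formulas come from. For a weight $\varphi(x)$, the energy $\int\varphi\,(dK_t+(x+M)dP_t)$ has the quartic time derivative $\dot M\int\varphi\,dP_t$. To cancel it, one passes to the modified energy
$$\int\varphi\,\big(dK_t+(x+r+n)dP_t\big)-\iint\frac{\varphi(x)-\varphi(y)}{x-y}\big(dP_t(x)dK_t(y)-dD_t(x)dD_t(y)\big).$$
Martinez \cite{Martinez} uses a correction with this divided difference kernel for Kirchhoff equations, where it leaves an error of higher order. Here, as in the Garnier system, there is no error. For $\varphi=(x-z)^{-1}$ the kernel factors, and the modified energy is $Q(z)-z-r$.

Conservation laws alone do not give relaxation. However, \eqref{eq:mode} is the eigenvalue equation of
$$L=-\partial_t^2-M(t)\quad\text{on }(0,\infty),$$
and the computation which shows that $Q$ is conserved also gives the Weyl function of $L$. When $D_0=0$ it is $m=i\sqrt{W/R}$. The behavior of $M$ at infinity is therefore an inverse spectral problem with explicit data.

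The potential $(\nu^2-\frac14)t^{-2}$ has spectral density proportional to $x^\nu$, so we expect to read off $\nu$ from $\im m$ near $x=0$. If $r<r_c$, then $W(0)<0$. Hence $m$ is real to leading order, and $\im m$ inherits the exponent $d/2-1$ from the data. If $r=r_c$, then $W(0)=0$, and for $d<4$ the square root halves this exponent. These are the two cases of Theorem \ref{thm:aging}.

\subsection{Outline}

In Section \ref{sec:weyl} we compute the Weyl function and prove Theorem \ref{thm:relax}. Section \ref{sec:tail} contains the inverse spectral result, and is independent of the nonlinear problem. We apply it in Section \ref{sec:phase} to prove Theorems \ref{thm:aging} and \ref{thm:order}. Section \ref{sec:sharp} treats the sharp cutoff. Two routine proofs are postponed to the appendix, Section \ref{sec:appendix}.

\subsection{Notation}

Dots are time derivatives, and $f\sim g$ means $f/g\to1$. We write $j_\nu(\xi)=\Gamma(\nu+1)(2/\xi)^\nu J_\nu(\xi)$, so that $j_\nu(0)=1$. Square roots are principal.

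We use the following standard facts about the Dirichlet operator $-\partial_t^2+V$ on $(0,\infty)$ with $V$ real and bounded \cite{Teschl}. Let $c,s$ be the solutions of \eqref{eq:mode} with $M=-V$. For $z$ outside the spectrum, the Weyl function $m(z)$ is the unique number with $c(z,\cdot)+m(z)s(z,\cdot)\in L^2$. It is a Herglotz function. The measure $\rho$ in its representation is the spectral measure, and has density $\pi^{-1}\im m(x+i0)$. The map
$$f\mapsto\hat f(x)=\int_0^\infty f(t)s(x,t)\,dt$$
is unitary onto $L^2(\rho)$, and turns the operator into multiplication by $x$.

We often use Landau's elementary fact that if $f$ has a finite limit at infinity and $f''$ is bounded, then $f'\to0$.

\section{The Mass as a Potential}\label{sec:weyl}

\subsection{Derivation of the Conserved Quantities}

We begin with the global theory.

\begin{proposition}\label{prop:global}
The system \eqref{eq:main} has a unique global solution with $M$ continuous. The quantities $\int(1+x)\,dP_t$, $\int dK_t$, $M$, and $\dot M$ are bounded uniformly in time. Locally uniformly in time,
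\begin{equation}\label{eq:dom}
(1+x)P_t+(1+x)^{1/2}|D_t|+K_t\le C\big((1+x)P_0+K_0\big).
\end{equation}
\end{proposition}

This follows from a contraction argument and conservation of energy; see Subsection \ref{app:global}. Let $R(z,t)$, $S(z,t)$, $W(z,t)$ be given by \eqref{eq:RSW} with $\Sigma_t$ and $n(t)$ in place of $\Sigma_0$ and $n(0)$. When $t$ is omitted we mean $t=0$.

\begin{lemma}\label{lem:lax}
For $z\notin[0,\infty)$, the functions $R(z,t),S(z,t),W(z,t)$ are bounded in $t$ and satisfy
\begin{equation}\label{eq:lax}
\dot R=2S,\qquad\dot S=W-(z+M)R,\qquad\dot W=-2(z+M)S.
\end{equation}
Consequently $RW-S^2$ is conserved, and
\begin{equation}\label{eq:product}
R(z,t)=R(z)c(z,t)^2+2S(z)c(z,t)s(z,t)+W(z)s(z,t)^2.
\end{equation}
\end{lemma}

\begin{proof}
Boundedness follows from Proposition \ref{prop:global}. By \eqref{eq:mode} and \eqref{eq:main},
\begin{equation}\label{eq:moments}
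\dot P=2D,\qquad\dot D=K-(x+M)P,\qquad\dot K=-2(x+M)D.
\end{equation}
We integrate against $(x-z)^{-1}$, which \eqref{eq:dom} permits, and use $\frac{x+M}{x-z}=1+\frac{z+M}{x-z}$. This gives $\dot R=2S$ and
\begin{align*}
\dot S&=(W-z-r-n)-n-(z+M)(R-1)=W-(z+M)R,\\
\dot W&=\dot n-2\int dD_t-2(z+M)S=-2(z+M)S,
\end{align*}
where we used $M=r+2n$. Now \eqref{eq:lax} is the system \eqref{eq:moments} with $x$ replaced by $z$. So the symmetric matrix with entries $R,S,W$ evolves by $X\mapsto U(z,t)XU(z,t)^T$. Its upper left entry gives \eqref{eq:product}, and its determinant is constant because $\det U=1$.
\end{proof}

For $z<0$ we have $R\geq1$, and
$$\frac QR=\min_{\xi\in\R}\big(R\xi^2-2S\xi+W\big)=z+r+n(0)+\min_{\xi\in\R}\Big(\xi^2+\int\frac{\xi^2dP_0-2\xi\,dD_0+dK_0}{x-z}\Big).$$
The measure in the last integral is nonnegative, so the minimum is nondecreasing in $z$. Hence $Q/R$ is strictly increasing and tends to $-\infty$ at $-\infty$, as we claimed. In particular,
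\begin{equation}\label{eq:signQ}
Q<0\ \text{ on }(-\infty,-r^*),\qquad Q>0\ \text{ on }(-r^*,0).
\end{equation}

\subsection{Computation of the Weyl Function}

The left side of \eqref{eq:product} is bounded, whereas for very negative $z$ most solutions of \eqref{eq:mode} grow exponentially. This is enough to single out the decaying solution.

\begin{proposition}\label{prop:weyl}
The Weyl function of $L=-\partial_t^2-M$ satisfies
\begin{equation}\label{eq:quadratic}
Rm^2-2Sm+W=0
\end{equation}
in the upper half plane. The spectrum of $L$ lies in $[-r^*,\infty)$, and $m=(S-\sqrt{-Q})/R$ on $(-\infty,-r^*)$. The density of $\rho$ is positive almost everywhere on $(-r^*,0)$, and at almost every $x>0$ where the density of $\Sigma_0$ is positive definite.
\end{proposition}

\begin{proof}
Take $z$ so negative that $W(z)<0$ and $z+M(t)\le-1$ for all $t$. Then the roots $m_\pm=(S\pm\sqrt{-Q})/R$ of \eqref{eq:quadratic} satisfy $m_-<0<m_+$, and \eqref{eq:product} factors as
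$$R(z,t)=R(z)(c+m_-s)(c+m_+s).$$
By comparison, $c+m_+s\ge\cosh t$. Since $R(z,t)$ is bounded, $c+m_-s$ decays exponentially, and so $m(z)=m_-(z)$. Analytic continuation gives \eqref{eq:quadratic}. By \eqref{eq:signQ}, $m_-$ is analytic near $(-\infty,-r^*)$ and real on this interval. It provides a real analytic continuation of $m$, so $\rho$ vanishes there.

At almost every real $x$, the functions $m,R,S,W$ have finite boundary values which satisfy \eqref{eq:quadratic}. Suppose that $m(x+i0)$ is real. If $-r^*<x<0$, this contradicts $Q(x)>0$. For almost every $x>0$, the imaginary part of \eqref{eq:quadratic} gives $m^2P_0'-2mD_0'+K_0'=0$, so the density of $\Sigma_0$ is not positive definite at $x$.
\end{proof}

\subsection{Relaxation}

We quote the following results. Part (a) is due to Denisov \cite[Theorem 2]{Denisov}, and both parts are proved in \cite[Section 4]{Remling07}.

\begin{known}[Denisov, Remling]\label{thm:DR}
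Let $V$ be a bounded potential on $(0,\infty)$, and let $\mathcal A$ be the set where the density of its spectral measure is positive.
\begin{enumerate}
\item[(a)] If the essential spectrum is $[0,\infty)$ and $\mathcal A$ has full measure in it, then $\int V(t+t')f(t')\,dt'\to0$ as $t\to\infty$ for every $f\in C_c(\R)$.
\item[(b)] If $t_j\to\infty$ and $V(t_j+\cdot)\to\tilde V$ locally uniformly, then the spectrum of $-\partial_t^2+\tilde V$ on $\R$ lies in the essential spectrum of the half line operator. Moreover $\tilde V$ is reflectionless on $\mathcal A$. In particular, for each $t$ its diagonal Green's function satisfies $\re g(x+i0,t)=0$ for almost every $x\in\mathcal A$.
\end{enumerate}
\end{known}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
By Proposition \ref{prop:weyl}, part (a) applies to $V=r^*-M$. Since $\dot M$ is bounded, the weak convergence in (a) implies that $M(t)\to r^*$.

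Fix $z<-r^*$. By Lemma \ref{lem:lax}, the time translates of $(R,S,W)(z,\cdot)$ are precompact for locally uniform convergence. Any limit at $+\infty$ is a bounded solution on $\R$ of \eqref{eq:lax} with $M=r^*$. For such a solution $\ddot S=4|z+r^*|S$, which forces $S=0$. Then $W=(z+r^*)R$, and $(z+r^*)R^2=Q(z)$ by conservation. Since $R>0$, the limit is unique:
$$R(z,t)\to R_\infty(z):=\sqrt{\frac{Q(z)}{z+r^*}},\qquad S(z,t)\to0,\qquad W(z,t)\to(z+r^*)R_\infty(z).$$
The measures $P_t$ have bounded mass and first moment, so they converge weakly to a measure satisfying \eqref{eq:limit}. In particular $r^*=r+2\int dP_\infty$. Using this identity, the limit of $W$ becomes
$$\int\frac{dK_t}{x-z}\to\int\frac{(x+r^*)\,dP_\infty}{x-z}.$$
The measures $K_t$ and $D_t$ have bounded total variation, and the functions $(x-z)^{-1}$ with $z<-r^*$ span a dense subspace of $C_0([0,\infty))$. The vague limits follow.
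\end{proof}

\section{The Inverse Square Tail}\label{sec:tail}

In this section $V$ is any real, bounded, continuous potential on $[0,\infty)$ whose spectral measure is $w(x)\mathbf 1_{x>0}\,dx$. We assume that $w$ is smooth and positive on $(0,\infty)$, and that
\begin{equation}\label{eq:H}
|\theta^jw|\le C_jw\quad\text{for all }j,\qquad\lim_{x\downarrow0}\frac{\theta w}w=\nu>0.
\end{equation}
Since the operator is nonnegative, $s(x,t)>0$ for $x\le0$ and $t>0$. We write $s_0(t)=s(0,t)$.

\begin{proposition}\label{prop:tail}
Assume \eqref{eq:H}. Then $m_0=\lim_{x\uparrow0}m(x)$ is finite, and as $t\to\infty$,
\begin{gather}
t^2V(t)\to\nu^2-\frac14,\qquad\frac{t\dot s_0(t)}{s_0(t)}\to\nu+\frac12,\label{eq:tail}\\
s_0(t)^2\sim\frac t{2\cdot4^\nu\,\Gamma(\nu+1)^2\,w(t^{-2})},\label{eq:amplitude}\\
c(0,t)+m_0s_0(t)\sim\frac t{2\nu s_0(t)}.\label{eq:small}
\end{gather}
For fixed $\kappa,\sigma>0$ and $T\to\infty$,
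\begin{equation}\label{eq:scaling}
\frac{s(\kappa^2/T^2,T\sigma)}{s_0(T)}\to\sigma^{\nu+1/2}j_\nu(\kappa\sigma),\qquad\frac{c(\kappa^2/T^2,T\sigma)}{s_0(T)}\to-m_0\,\sigma^{\nu+1/2}j_\nu(\kappa\sigma).
\end{equation}
\end{proposition}

The proof occupies the rest of the section. Since $V=\ddot s_0/s_0$, the potential can be recovered from three derivatives of
$$I(T)=\int_0^Ts_0(t)^2\,dt,$$
the reciprocal of the Christoffel function at $0$. Now $I(T)$ solves an extremal problem in a space of entire functions, and a dilation makes this space independent of $T$. Derivatives in $T$ then fall only on the weight $w$, where \eqref{eq:H} controls them.

\subsection{Smoothness of the Christoffel Function}

Let $F_T$ be the transform of $\mathbf 1_{(0,T)}s_0$. By unitarity $\int F_T^2w\,dx=I(T)$, so
$$d\pi_T=I(T)^{-1}F_T(x)^2w(x)\,dx$$
is a probability measure on $(0,\infty)$.

\begin{lemma}\label{lem:smooth}
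The function $\Phi(\tau)=\log I(e^\tau)$ is smooth, each of $\Phi',\Phi'',\dots$ is bounded on $\R$, and
\begin{equation}\label{eq:firstder}
\Phi'(\log T)=2+2\int\frac{\theta w}w\,d\pi_T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal B_T$ be the set of transforms $\hat f$ of real functions $f\in L^2(0,T)$. It is a closed subspace of $L^2(w\,dx)$ which consists of entire functions. Since $\hat f(0)=\int_0^Tfs_0\,dt$, evaluation at $0$ is represented by $F_T$, and has squared norm $I(T)$.

By the transformation operator formula \cite[Chapter 1]{Marchenko}, there is a kernel $\mathcal K$, bounded on bounded sets and independent of $x$, with
$$s(x,t)=\frac{\sin\sqrt x\,t}{\sqrt x}+\int_0^t\mathcal K(t,t')\frac{\sin\sqrt x\,t'}{\sqrt x}\,dt'.$$
The identity plus a Volterra operator is invertible on $L^2(0,T)$. Hence, as a set, $\mathcal B_T$ is the same as for $V=0$; see also \cite{Remling02}. Therefore $F\in\mathcal B_T$ if and only if $H(y)=F(y/T^2)$ lies in $\mathcal B_1$. With $T=e^\tau$ we have
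$$\int F^2w\,dx=\int H^2w_\tau\,dy,\qquad w_\tau(y)=e^{-2\tau}w(e^{-2\tau}y).$$
So $I(e^\tau)$ is the squared norm of evaluation at $0$ on the fixed space $\mathcal B_1$, measured in $L^2(w_\tau\,dy)$.

By \eqref{eq:H}, $|\partial_\tau^jw_\tau|\le C_jw_\tau$ pointwise. Fix $\tau_0$ and give $\mathcal B_1$ the inner product of $L^2(w_{\tau_0}dy)$. Let $\mathcal M_\tau$ be the compression to $\mathcal B_1$ of multiplication by $w_\tau/w_{\tau_0}$. This is a norm smooth family of positive invertible operators. At $\tau=\tau_0$ it equals the identity, and $\|\partial_\tau^j\mathcal M_\tau\|\le C_j$ with constants independent of $\tau_0$.

Let $H_0\in\mathcal B_1$ represent evaluation at $0$ in this inner product. Then $\|H_0\|^2=I(e^{\tau_0})$ and
$$I(e^\tau)=\langle\mathcal M_\tau^{-1}H_0,H_0\rangle.$$
Differentiating at $\tau_0$ gives $|\partial_\tau^jI|\le C_j'I$, which bounds the derivatives of $\Phi$. The first derivative of $I$ at $\tau_0$ is $-\int H_0^2\,\partial_\tau w_\tau\,dy$. Undoing the dilation, this is $2\int F_T^2(w+\theta w)\,dx$ with $T=e^{\tau_0}$, which proves \eqref{eq:firstder}.
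\end{proof}

\subsection{Concentration at the Threshold}

\begin{lemma}\label{lem:tight}
For $T>0$ and $Y\ge4$ we have $\pi_T\big((Y/T^2,\infty)\big)\le CY^{-1/2}$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1/2$. Since $\Phi'$ is bounded, $I(T)-I((1-\delta)T)\le C\delta I(T)$. Let $\chi$ equal $1$ on $[0,(1-\delta)T]$, vanish on $[T,\infty)$, and be linear in between. Put $f=\chi s_0\in H^1_0(0,\infty)$. By unitarity,
$$\int(F_T-\hat f)^2w\,dx\le C\delta I(T).$$
Integrating by parts with $\ddot s_0=Vs_0$, we also have
$$\int x\hat f^2w\,dx=\int(\dot f^2+Vf^2)\,dt=\int\dot\chi^2s_0^2\,dt\le\frac{CI(T)}{\delta T^2}.$$
Therefore $\pi_T((Y/T^2,\infty))\le C\delta+C/(\delta Y)$, and we take $\delta=Y^{-1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tail}]
The function $\theta w/w$ is bounded and tends to $\nu$ at $0$. So \eqref{eq:firstder} and Lemma \ref{lem:tight} give $\Phi'(\tau)\to2\nu+2$ as $\tau\to\infty$. The higher derivatives of $\Phi$ are bounded, and two applications of Landau's fact give $\Phi''\to0$ and $\Phi'''\to0$.

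Put $\Psi(\tau)=\log s_0(e^\tau)$. From $s_0(t)^2=\dot I(t)=I(t)\Phi'(\log t)/t$ we get
$$\Psi=\tfrac12(\Phi+\log\Phi'-\tau),\qquad\Psi'\to\nu+\tfrac12,\qquad\Psi''\to0.$$
Finally, $t\dot s_0/s_0=\Psi'$ and $t^2V=t^2\ddot s_0/s_0=\Psi''+(\Psi')^2-\Psi'$.
\end{proof}

\subsection{Scaling Limits of the Solutions}

We have shown that for each $\sigma>0$,
\begin{equation}\label{eq:RV}
\frac{s_0(T\sigma)}{s_0(T)}\to\sigma^{\nu+1/2},\qquad\frac{I(T\sigma)}{I(T)}\to\sigma^{2\nu+2}.
\end{equation}
Also $I(t)\le Ct\,s_0(t)^2$ for all $t>0$, because $\Phi'$ is positive and has the limits $3$ and $2\nu+2$ at $-\infty$ and $+\infty$.

\begin{proof}[Proof of the first limit in \eqref{eq:scaling}]
For $x\geq0$, the quotient $v(x,t)=s(x,t)/s_0(t)$ satisfies $v(x,0)=1$ and
$$\dot v=-\frac x{s_0^2}\int_0^ts_0^2v\,dt',\qquad\ddot v+2\frac{\dot s_0}{s_0}\dot v+xv=0.$$
The first identity and Gr\"onwall's inequality give $|v|\le e^{Cxt^2}$ and $|\dot v|\le Cxte^{Cxt^2}$. Hence the functions $\sigma\mapsto v(\kappa^2/T^2,T\sigma)$ are precompact for locally uniform convergence on $[0,\infty)$. By the second identity and \eqref{eq:tail}, any limit as $T\to\infty$ solves
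$$v''+\frac{2\nu+1}\sigma v'+\kappa^2v=0\quad(\sigma>0),\qquad v(0)=1.$$
The only such function which is continuous at $0$ is $j_\nu(\kappa\sigma)$. Thus
\begin{equation}\label{eq:vlimit}
v(\kappa^2/T^2,T\sigma)\to j_\nu(\kappa\sigma)\quad\text{locally uniformly in }\sigma\ge0,
\end{equation}
and we conclude by \eqref{eq:RV}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:amplitude}]
Let $H_T(y)=F_T(y/T^2)/I(T)$. By \eqref{eq:RV} and \eqref{eq:vlimit},
$$H_T(y)=\int_0^1v(y/T^2,T\sigma)\,d_\sigma\frac{I(T\sigma)}{I(T)}\to\int_0^1j_\nu(\sqrt y\,\sigma)\,d\sigma^{2\nu+2}=j_{\nu+1}(\sqrt y),$$
and $|H_T(y)|\le e^{Cy}$. Lemma \ref{lem:tight} states that
$$\frac{I(T)w(T^{-2})}{T^2}\int_0^YH_T(y)^2\,\frac{w(y/T^2)}{w(T^{-2})}\,dy=1+O(Y^{-1/2}).$$
By \eqref{eq:H}, the quotient in the integrand tends to $y^\nu$. It is bounded on $(0,Y]$ for large $T$, since $w$ is increasing near $0$. We let $T\to\infty$ and then $Y\to\infty$. Using $\int_0^\infty J_{\nu+1}(\xi)^2\,d\xi/\xi=1/(2\nu+2)$, we find
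$$\frac{T^2}{I(T)w(T^{-2})}\to\int_0^\infty j_{\nu+1}(\sqrt y)^2y^\nu\,dy=\frac{4^{\nu+1}\Gamma(\nu+2)^2}{\nu+1}.$$
Since $s_0(T)^2\sim(2\nu+2)I(T)/T$, this is \eqref{eq:amplitude}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:small} and the second limit in \eqref{eq:scaling}]
For $x\le0$ and $t>0$ put $m_t(x)=-c(x,t)/s(x,t)$. Then
$$\partial_tm_t=s^{-2}>0,\qquad\partial_xm_t=\int_0^t(c+m_ts)^2\,dt'>0.$$
For $x<0$ we have $m_t(x)\to m(x)$ as $t\to\infty$, because $c+ms\in L^2$ and $s\notin L^2$. The two monotone limits commute, so $m_0=\lim_{t\to\infty}m_t(0)$. By \eqref{eq:tail}, $s_0^{-2}$ is integrable at infinity and $s_0^2/t\to\infty$. Hence $m_0$ is finite, and
$$\psi_0(t):=c(0,t)+m_0s_0(t)=s_0(t)\int_t^\infty s_0^{-2}\,dt'.$$
Since $\partial_t(t/s_0^2)\sim-2\nu s_0^{-2}$, l'H\^opital's rule gives \eqref{eq:small}. It follows that $\psi_0s_0\le Ct$ for all $t>0$, and that $\psi_0^2=o(t)$ and $\psi_0=o(s_0)$ at infinity.

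Now let $x>0$ and $\psi=c(x,\cdot)+m_0s(x,\cdot)$. Variation of constants gives
$$\psi(t)=\psi_0(t)-x\int_0^t\big(s_0(t)\psi_0(t')-\psi_0(t)s_0(t')\big)\psi(t')\,dt',$$
and the kernel lies between $0$ and $s_0(t)\psi_0(t')$. So $X(t)=\int_0^t\psi_0|\psi|\,dt'$ satisfies $|\psi|\le\psi_0+xs_0X$ and $\dot X\le\psi_0^2+CxtX$. By Gr\"onwall's inequality,
$$\frac{|\psi(t)|}{s_0(t)}\le\frac{\psi_0(t)}{s_0(t)}+xe^{Cxt^2}\int_0^t\psi_0^2\,dt'.$$
The right side tends to zero when $t\to\infty$ with $xt^2$ bounded. The second limit in \eqref{eq:scaling} therefore follows from the first.
\end{proof}

\section{Implications to the Phase Transition}\label{sec:phase}

We return to \eqref{eq:main}, with data as in Definition \ref{def:states}. Such data are nondegenerate and have $S=0$. Since $R$ and $W$ map the upper half plane to itself, $W/R$ avoids $(-\infty,0]$ there, and Proposition \ref{prop:weyl} gives
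\begin{equation}\label{eq:m}
m=i\sqrt{W/R}.
\end{equation}
Whenever $r_c$ is finite, we also have $W(0-)=r-r_c$.

\subsection{Analysis of the Spectral Density}

To verify \eqref{eq:H} we need estimates for the Cauchy transform
$$\cC g(x)=\lim_{\varepsilon\downarrow0}\int_0^\infty\frac{g(y)\,dy}{y-x-i\varepsilon},\qquad x>0.$$
Let $\omega_p(x)$ denote $x^p$, $\log(1/x)$, or $1$, according as $p<0$, $p=0$, or $p>0$.

\begin{lemma}\label{lem:cauchy}
Let $g\in\cS^p$ with $g\sim g_0x^p$ at $0$. The Cauchy integral of $g$ extends continuously from the upper half plane to $(0,\infty)$, and $\cC g$ is smooth with $\im\cC g=\pi g$. For every $j\geq 0$, the function $\theta^j\cC g$ is $O(1/x)$ on $[1/2,\infty)$ and $O(\omega_p)$ on $(0,1/2]$. Finally,
$$\lim_{x\downarrow0}\frac{\cC g(x)}{\omega_p(x)}=\begin{cases}\pi g_0e^{-i\pi p}/\sin(\pi(p+1)),&p<0,\\ g_0,&p=0,\\ \int_0^\infty g(y)\,dy/y,&p>0.\end{cases}$$
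\end{lemma}

The proof is in Subsection \ref{app:cauchy}. Call a smooth nonvanishing function $F$ \emph{tame} if $|\theta^jF|\le C_j|F|$ for all $j$. Products, quotients, and smooth square roots of tame functions are tame, and so are sums of positive tame functions. If $F$ is tame and $|\re F|\ge c|F|$ for some $c>0$, then $\re F$ is tame.

\begin{proposition}\label{prop:density}
The potential $V=-M$ satisfies the assumptions of Section \ref{sec:tail} in the following two cases.
\begin{enumerate}
\item[(a)] The state is disordered, $d>2$, and $r\le r_c$. Then $w(T^{-2})\sim w_0T^{-2\nu}\ell(T)$ for some $w_0>0$, with $\nu$ and $\ell$ as in Theorem \ref{thm:aging}.
\item[(b)] The state is ordered and $r<r_c$. Then $\nu=1/2$, $m_0=0$, and
$$w(x)\sim\frac1\pi\sqrt{\frac{(r_c-r)x}\alpha}\quad\text{as }x\downarrow0,\qquad\text{where }\alpha=\frac u{12}\phi_0^2.$$
\end{enumerate}
\end{proposition}

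\begin{proof}
In both cases $r^*=0$, so $\rho$ is supported in $[0,\infty)$. On the negative axis $m=-\sqrt{-W/R}$. This has a finite limit at $0$, which is zero in case (b), so $\rho$ has no atom at $0$. On $(0,\infty)$, the boundary values of $R$ and $W$ are continuously attained and smooth, and have positive imaginary parts. By \eqref{eq:m}, $\rho$ is absolutely continuous with smooth positive density
$$w=\pi^{-1}\re\sqrt{W/R}.$$
Near infinity, Lemma \ref{lem:cauchy} shows that $R\sim1$ and $W\sim x$ are tame, and hence so is $w$. It remains to work near $0$.

\emph{Disordered state, $r<r_c$.} Put $q=d/2-1>0$. By Lemma \ref{lem:cauchy}, $R$ and $W$ are tame near $0$, with limits $R(0)>0$ and $r-r_c<0$. So $m$ is tame and $m^2$ has a positive limit, which makes $\re m$ tame as well. Taking imaginary parts in $m^2=-W/R$ gives
$$w=\frac{K_0'\re R-P_0'\re W}{2|R|^2\,|\re m|}.$$
The numerator is a sum of two positive tame functions, each asymptotic to a multiple of $x^q$. Thus $w$ is tame and $w\sim w_0x^q$.

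\emph{Disordered state, $r=r_c$.} Now $W(0-)=0$, so on the positive axis
$$W(x)=x\,W_1(x),\qquad W_1=1+\cC(K_0'/y),\qquad K_0'/y\in\cS^{q-1}.$$
By Lemma \ref{lem:cauchy}, $W_1$ is tame near $0$. It is asymptotic to a positive multiple of $e^{i\pi(1-q)}x^{q-1}$ if $q<1$, of $\log(1/x)$ if $q=1$, and of $1$ if $q>1$. In each case the argument of $\sqrt{W/R}$ has a limit in $[0,\pi/2)$. Hence $w$ is tame, and is asymptotic to a positive multiple of $x^{q/2}$, $\sqrt{x\log(1/x)}$, or $\sqrt x$, respectively.

\emph{Ordered state, $r<r_c$.} Here $xR=-\alpha+x+x\,\cC P_0'$. Since $p>-1$, this function tends to $-\alpha$ and has bounded $\theta$-derivatives near $0$. As before, $W$ is tame and tends to $r-r_c$. So $W/R$ is tame and $W/R\sim(r_c-r)x/\alpha$, which gives the claims about $w$ in (b).

In all three cases the function $\log w(e^{-\tau})+\nu\tau-\log\ell(e^{\tau/2})$ has a finite limit and a bounded second derivative as $\tau\to\infty$; in case (b) we take $\ell=1$. Landau's fact gives $\theta w/w\to\nu$.
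\end{proof}

\subsection{Aging}

\begin{proof}[Proof of Theorem \ref{thm:aging}]
By Proposition \ref{prop:density}(a), we may apply Proposition \ref{prop:tail} with $V=-M$. The limit of $t^2M(t)$ is given by \eqref{eq:tail}. By \eqref{eq:scaling},
$$\frac{G(\kappa/T,T\sigma,T\sigma')}{s_0(T)^2}\to\big(A(0)m_0^2+B(0)\big)(\sigma\sigma')^{\nu+1/2}j_\nu(\kappa\sigma)j_\nu(\kappa\sigma').$$
We insert \eqref{eq:amplitude} and the definition of $j_\nu$. This proves the theorem, with
\[Z=\frac{A(0)m_0^2+B(0)}{2w_0}.\qedhere\]
\end{proof}

\subsection{The Order Parameter}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We have $\bar\phi(t)=\phi_0c(0,t)$. Suppose first that $r<r_c$. By Proposition \ref{prop:density}(b) and \eqref{eq:amplitude},
$$s_0(t)^2\sim t^2\sqrt{\frac\alpha{r_c-r}}.$$
Since $m_0=0$ and $\nu=1/2$, \eqref{eq:small} gives $c(0,t)\to((r_c-r)/\alpha)^{1/4}$. This is the stated formula.

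Now suppose that $r\ge r_c$. The square of the identity \eqref{eq:limit} extends analytically to $z<0$, so
$$P_\infty(\{0\})^2=\lim_{z\uparrow0}\,zR(z)\cdot\frac{zW(z)}{z+r^*}.$$
The first factor tends to $-\alpha$. The second tends to zero, because either $r^*>0$ and $W(0-)$ is finite, or $r^*=0$ and $W(0-)=0$. Hence $P_\infty(\{0\})=0$. Since $\{0\}$ is closed, the weak convergence in Theorem \ref{thm:relax} gives $\frac u{12}\bar\phi(t)^2=P_t(\{0\})\to0$.
\end{proof}

\section{Remarks on the Sharp Cutoff}\label{sec:sharp}

Theorem \ref{thm:relax} holds because the spectrum of $L$ has no gaps. A sharp cutoff opens one gap above the largest frequency, and this gap produces the oscillations predicted in \cite{GSD}. The classification of the limits below is the standard argument for reflectionless potentials \cite{Craig}, which we include for completeness.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
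On $(\Lambda^2,\infty)$, the functions $R$ and $W$ are real and strictly increasing. Both tend to $-\infty$ at $\Lambda^2$, by the lower bound on the densities, and both are positive near infinity. So each has exactly one zero. Since $R$ and $W-r$ do not depend on $r$, the zeros coincide for exactly one $r$.

Assume that $E_1<E_2$, and put $E_0=-r^*$. On $(\Lambda^2,\infty)$, the function $m^2=-W/R$ is positive in $(E_1,E_2)$ and negative outside $[E_1,E_2]$. Together with Proposition \ref{prop:weyl}, this shows that the spectrum of $L$ is
$$E=[E_0,E_1]\cup[E_2,\infty),$$
and that $\rho$ has positive density almost everywhere on $E$.

Let $\tilde V$ be a locally uniform limit of $-M(t_j+\cdot)$, and let $g(z,t)$ be its diagonal Green's function. This is a Herglotz function of $z$. By Theorem \ref{thm:DR}(b), its argument is $\pi/2$ almost everywhere on $E$. It is positive below $E_0$, and it is real and increasing in $(E_1,E_2)$. So there is $\mu(t)\in[E_1,E_2]$ such that the argument is $\pi$ on $(E_1,\mu)$ and $0$ on $(\mu,E_2)$.

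A Herglotz function is determined up to a positive factor by its boundary argument. Since $g\sim1/(2\sqrt{-z})$ as $z\to-\infty$, we conclude that
$$g(z,t)=\frac{\mu(t)-z}{2\sqrt{-\Pi(z)}}\quad(z<E_0),\qquad\Pi(z)=(z-E_0)(z-E_1)(z-E_2).$$
In particular $\mu\in C^2$. Being a product of two solutions with Wronskian one, $g$ satisfies $-2g\ddot g+\dot g^2+4(\tilde V-z)g^2=1$. This becomes the polynomial identity
$$2(z-\mu)\ddot\mu+\dot\mu^2+4(\tilde V-z)(z-\mu)^2=-4\Pi(z).$$
Comparing the coefficients of $z^2$, and then the values and first derivatives at $z=\mu$, we obtain
$$\tilde V=E_0+E_1+E_2-2\mu,\qquad\dot\mu^2=-4\Pi(\mu),\qquad\ddot\mu=-2\Pi'(\mu).$$
The roots of $\Pi$ are simple, so $\mu$ oscillates periodically between $E_1$ and $E_2$. Thus $-\tilde V$ has the stated form, and its range is $[r^*-(E_2-E_1),r^*+(E_2-E_1)]$. Since $M$ and $\dot M$ are bounded, every sequence $t_j\to\infty$ has a subsequence along which such a limit exists. This gives the upper and lower limits of $M$.
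\end{proof}

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Proposition \ref{prop:global}}\label{app:global}

\begin{proof}
Given $M\in C([0,T])$, write \eqref{eq:mode} as a Duhamel equation with kernel $x^{-1/2}\sin(\sqrt x(t-t'))$. This kernel is bounded by $t-t'$ and by $C_T(1+x)^{-1/2}$. Gr\"onwall's inequality gives, uniformly in $x\ge0$,
\begin{equation}\label{eq:U}
|c|+|\dot s|+(1+x)^{1/2}|s|+(1+x)^{-1/2}|\dot c|\le C(T,\|M\|_\infty).
\end{equation}
For $T\le1$ and $M$ in a bounded set, it also shows that the map $M\mapsto(c,s)$ is Lipschitz in the uniform norms, with constant $O(T^2)$. Hence
$$M\mapsto r+2\int\big(c^2\,dP_0+2cs\,dD_0+s^2\,dK_0\big)$$
is a contraction on the unit ball of $C([0,T])$ centered at $r+2n(0)$. The time $T$ depends only on $r$ and on an upper bound for the mass of $P_0+K_0$. This gives local existence and uniqueness.

Since $\Sigma_0$ and $\Sigma_t$ are positive semidefinite, we have
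$$P_t\le2(c^2P_0+s^2K_0),\quad K_t\le2(\dot c^2P_0+\dot s^2K_0),\quad 2(1+x)^{1/2}|D_t|\le(1+x)P_t+K_t.$$
So \eqref{eq:U} implies \eqref{eq:dom}. By \eqref{eq:moments}, $\partial_t(K+xP)=-2MD$ and $\dot n=2\int dD_t$. Therefore the energy
$$\int dK_t+\int x\,dP_t+rn+n^2$$
is conserved. It bounds $n$, $\int x\,dP_t$, and $\int dK_t$, and so the solution is global. Finally, $|\dot M|=4|\int dD_t|\le2\int(dP_t+dK_t)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:cauchy}}\label{app:cauchy}

\begin{proof}
Continuity up to $(0,\infty)$ is the Plemelj theorem. Substituting $y=x\eta$ in the Plemelj formula, we get
$$\cC g(x)=i\pi g(x)+\int_0^{1/2}\frac{g(x\eta)}{\eta-1}\,d\eta+\int_{1/2}^{3/2}\frac{g(x\eta)-g(x)}{\eta-1}\,d\eta+\int_{3/2}^\infty\frac{g(x\eta)}{\eta-1}\,d\eta.$$
Thus $\theta\cC g=\cC\theta g$. Each $\theta^jg$ obeys the same upper bounds as $g$, so it suffices to estimate $\cC g$.

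For $x\ge1/2$, the first integral is at most $2\|g\|_{L^1}/x$, and the other terms decay rapidly. For $x\le1/2$, the first three terms are $O(x^p)$, and the last is bounded by
$$C\int_{3x/2}^\infty y^{p-1}(1+y)^{-l}\,dy=O(\omega_p(x)).$$
If $p\ge0$, the last term is the dominant one. It equals $\int_{3x/2}^\infty g(y)\,dy/(y-x)$, which has the stated asymptotics. If $p<0$, dominated convergence shows that $x^{-p}\cC g(x)$ tends to $g_0$ times the Cauchy transform of $y^p$ at $1$. That transform is the boundary value of $\pi(-z)^p/\sin(\pi(p+1))$, which completes the proof.
\end{proof}

\end{document}
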